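\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\tpi}{\tilde{\pi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
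\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Values of false Eisenstein series of higher rank]{On algebraic independence of the values of false Eisenstein series of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the false Eisenstein series of rank $r\geq 2$ at the points of the Drinfeld period domain whose Drinfeld module has a model over the algebraic closure of $\FF_q(\theta)$. Their values there are always transcendental, which removes both hypotheses from a theorem of Chen and Gezmi\c{s}. Outside a single orbit, each value is algebraically independent of the Carlitz period. At a CM point whose CM field has no new constants, we prove for $q\geq 3$ that the $r-1$ false Eisenstein series and the Carlitz period give $r$ algebraically independent numbers. For $q>r$ we determine all the CM points with this property.
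\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((1/\theta))$. We write $\CC_\infty$ for the completed algebraic closure of $K_\infty$, with $|\theta|=q$, and $\oK$ for the algebraic closure of $K$ inside it. The Carlitz period is denoted by $\tpi$. Transcendence and algebraic independence are always meant over $\oK$.

Fix $r\geq 2$. A point of the Drinfeld period domain $\Omega^r$ is a vector $\zz=(z_1,\dots,z_r)^{\intercal}$ with $z_r=1$ and with entries linearly independent over $K_\infty$. The lattice $\zz A=Az_1+\dots+Az_r$ belongs to a Drinfeld module
\[
\phi^{\zz}_\theta=\theta+g_1(\zz)\tau+\dots+g_{r-1}(\zz)\tau^{r-1}+\Delta_r(\zz)\tau^r.
\]
We let $L\subset\oK$ be the fraction field of $\End(\phi^{\zz})$ and set $s=[L:K]$. We call $\zz$ \emph{an algebraic point} if $\phi^{\zz}$ is isomorphic to a Drinfeld module defined over $\oK$, and \emph{a CM point} if $s=r$. Every CM point is algebraic. We call $\zz$ \emph{exceptional} if $g_1(\zz)=\dots=g_{r-1}(\zz)=0$. The exceptional points form one $\GL_r(A)$-orbit of CM points, with lattices homothetic to $\FF_{q^r}[\theta]$.

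Gekeler \cite{Gek88} introduced the false Eisenstein series of rank two and expressed it through a quasi-period \cite{Gek89b}. By a theorem of Yu \cite{Yu90}, that quasi-period does not vanish at algebraic points. Chang \cite{Cha12} proved in rank two that the non-zero values at algebraic points of arithmetic quasi-modular forms of non-zero weight are transcendental. In arbitrary rank, Chen and Gezmi\c{s} \cite{CG22}, \cite{CGa} defined \emph{the false Eisenstein series}
\begin{equation}\label{E:def}
E_r^{[j]}(\zz):=\tpi^{-1}\Delta_r(\zz)^{-1}\frac{\partial}{\partial z_j}\Delta_r(\zz),\qquad 1\leq j\leq r-1.
\end{equation}
They showed that the value of $E_r:=E_r^{[1]}$ at $\zz$ is transcendental provided that $\zz$ is a CM point and $E_r(\zz)\neq 0$ \cite[\S6]{CG22}. Their later papers treat CM values of nearly holomorphic forms of rank two \cite{CGb} and of meromorphic modular forms of arbitrary rank \cite{CGc}. CM values are also the subject of their preprint \cite{CGd}, which we know only through its citation in \cite{CGc}.

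Our goal is to describe the algebraic relations among the values of the functions \eqref{E:def} at an arbitrary algebraic point. It is convenient to add the function
\[
E_r^{[r]}(\zz):=\tpi^{-1}-z_1E_r^{[1]}(\zz)-\dots-z_{r-1}E_r^{[r-1]}(\zz),
\]
which by Euler's identity corresponds to the last homogeneous coordinate. Our first result, proved in \S5.3, has no restriction on $q$, $r$ or the endomorphism ring.

\begin{theorem}\label{T:1}
Let $\zz\in\Omega^r$ be an algebraic point and let $1\leq j\leq r$.
\begin{itemize}
\item[(i)] The numbers $E_r^{[j]}(\zz)$ and $\Delta_r(\zz)$ are algebraically independent. In particular, $E_r(\zz)$ is non-zero and transcendental.
\item[(ii)] The numbers $E_r^{[j]}(\zz)$ and $\tpi$ are algebraically independent unless $\zz$ is exceptional, in which case $\tpi E_r^{[j]}(\zz)\in\oK^\times$.
\item[(iii)] The numbers $E_r^{[j]}(\zz)$, $\Delta_r(\zz)$ and $\tpi$ are algebraically dependent if and only if $\zz$ is a CM point and one of the following holds: $r=2$, the extension $L/K$ is purely inseparable, or $\zz$ is exceptional.
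\end{itemize}
\end{theorem}

Next we take all the false Eisenstein series together. The answer involves an integer $d(\zz)$ with $1\leq d(\zz)\leq s$. It is the rank of a matrix which can be computed from the endomorphisms of the Drinfeld module (Definition \ref{D:d} and Lemma \ref{L:d}(iv)).

\begin{theorem}\label{T:2}
Let $\zz\in\Omega^r$ be an algebraic point. The ideal of algebraic relations among $E_r^{[1]}(\zz),\dots,E_r^{[r]}(\zz)$ is generated by linear forms, and it contains no non-zero linear form with coefficients in $K$. Moreover
\[
\trdeg_{\oK}\oK\big(E_r^{[1]}(\zz),\dots,E_r^{[r]}(\zz)\big)=\frac{r}{s}\,d(\zz).
\]
These $r$ numbers are algebraically independent if $\End(\phi^{\zz})=A$, if $\infty$ is totally ramified in $L$, or if the shortest non-zero element of $\zz A$ is unique up to $\FF_q^\times$.
\end{theorem}

At a CM point the $z_j$ lie in $\oK$, so one may replace $E_r^{[r]}(\zz)$ by $\tpi$. The field of all periods and quasi-periods then has transcendence degree $r$. The strongest possible statement is therefore that $\tpi,E_r^{[1]}(\zz),\dots,E_r^{[r-1]}(\zz)$ form a transcendence basis of this field. Our third result shows that this statement can fail, and proves it when $q\geq3$ and $L$ has no new constants.

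\begin{theorem}\label{T:3}
Let $\zz\in\Omega^r$ be a CM point, let $\FF_{q^m}$ be the constant field of $L$, and set
\[
t(\zz):=\trdeg_{\oK}\oK\big(\tpi,E_r^{[1]}(\zz),\dots,E_r^{[r-1]}(\zz)\big).
\]
\begin{itemize}
\item[(i)] If $m=1$ and $q\geq 3$, then $t(\zz)=r$.
\item[(ii)] If $\zz A$ is an invertible $\End(\phi^{\zz})$-module and $\Aut(\phi^{\zz})=\FF_{q^{m_0}}^\times$, then $t(\zz)=r/m_0$.
\item[(iii)] If $t(\zz)=r$, then some non-zero $\lambda\in\zz A$ satisfies $\FF_{q^m}\lambda\cap\zz A=\FF_q\lambda$. The converse holds if $q\geq m+r/m$, and hence at every CM point if $q>r$.
\item[(iv)] For all $q$ and $r$, each of $1,\dots,r$ occurs as $t(\zz)$ for some CM point $\zz$.
\end{itemize}
\end{theorem}

Part (ii) applies for every $q$, and covers all CM points of rank two and all those whose endomorphism ring is a maximal order.

We now describe the plan of the paper and the method. The background is collected in \S2. As in \cite{CG22}, the only transcendence result we use is the theorem of Chang and Papanikolas \cite{CP12} on period matrices. It does not determine $d(\zz)$, and most of our work concerns this integer. In \S3 we show that at a CM point $d(\zz)$ is governed by the vanishing of the sums $\sum_{\lambda}\sigma(\lambda)/\lambda$, where $\lambda$ runs over the non-zero periods and $\sigma$ is an embedding of $L$. None of them vanishes if the shortest period is unique up to $\FF_q^\times$. Since $d(\zz)$ is invariant under Galois conjugation, it suffices to find one conjugate lattice with this property. We do so in \S4 by means of an adelic power sum in characteristic $p$. The use of Galois conjugation for non-vanishing is familiar from Rohrlich's work on Hecke $L$-values \cite{Roh80}. In \S5 we deduce the three theorems.

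\begin{remark}
Some cases remain undecided. We have not proved the converse in Theorem \ref{T:3}(iii) for non-invertible lattices when $q=2$, or when $m>1$ and $q<m+r/m$; see Remark \ref{R:two}. When $1<s<r$, Theorem \ref{T:2} reduces the transcendence degree to a finite computation, but we have no closed formula for $d(\zz)$ in general.
\end{remark}

\section{Preliminaries and Background}

For $\alpha,\beta\in\CC_\infty^\times$ we write $\alpha\sim\beta$ if $\alpha/\beta\in\oK$. A dash on a summation sign means that the term indexed by $0$ is omitted.

\subsection{Lattices and endomorphisms}
We refer to \cite[Ch.~4]{Gos96} for the basic theory. Let $\Lambda\subset\CC_\infty$ be an $A$-lattice of rank $r$. The endomorphism ring of its Drinfeld module is identified with $\cO=\{\alpha\in\CC_\infty:\alpha\Lambda\subset\Lambda\}$. The fraction field $L$ of $\cO$ has only one place above $\infty$, and $K\Lambda$ is an $L$-vector space of dimension $n=r/s$. By \emph{an embedding} we mean a $K$-embedding $\sigma:L\to\oK$, and we write $\iota$ for the inclusion. Each embedding is an isometry and extends to the completion $L_\infty=K_\infty L$. If $\zz$ is a CM point, then $\zz A\subset L$ because $z_r=1$.

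Let $p^e$ be the inseparable degree of $L/K$. The field $L$ is obtained from a separable extension of $K$ by adjoining $\theta^{1/p^e}$, so $L/K$ has a primitive element. Hence
\[
R:=\oK\otimes_KL=\prod_\sigma R_\sigma
\]
is a product of local principal ideal rings, one for each embedding and each of dimension $p^e$ over $\oK$. We also write $\sigma:R\to\oK$ for the residue map of $R_\sigma$. The same description applies to $\CC_\infty\otimes_KL$.

We denote by $\Lambda_{\min}$ the finite $\FF_q$-vector space formed by $0$ and the non-zero elements of $\Lambda$ of least absolute value.

\subsection{Quasi-periodic functions}
Let $\psi$ be a Drinfeld module of rank $r$ whose lattice has basis $w_1,\dots,w_r$. For $\delta\in\CC_\infty[\tau]\tau$ there is a unique entire function $F_\delta\in\CC_\infty[[\tau]]\tau$ such that
\[
F_\delta(\theta X)-\theta F_\delta(X)=\delta(\exp_\psi(X)).
\]
It vanishes on the lattice when $\delta=\tau^i\psi_\theta-\theta\tau^i$ with $i\geq1$. The de Rham module is the quotient of $\CC_\infty[\tau]\tau$ by the span of these elements. It has the basis $\delta_0=\theta-\psi_\theta$ and $\delta_i=\tau^i$ for $1\leq i\leq r-1$. \emph{The period matrix}
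\[
P_\psi:=\big(F_{\delta_{j-1}}(w_i)\big)_{1\leq i,j\leq r}
\]
is invertible, with first column $(w_1,\dots,w_r)^\intercal$ \cite{Gek89a}. We write $P_{\zz}$ for the period matrix of $\phi^{\zz}$ in the basis $z_1,\dots,z_r$.

Suppose that $\zz$ is an algebraic point. Choose $w\in\CC_\infty^\times$ so that $\psi=w\phi^{\zz}w^{-1}$ is defined over $\oK$, and take $w_i=wz_i$. Then
\begin{equation}\label{E:scale}
P_\psi=P_{\zz}\diag(w,w^q,\dots,w^{q^{r-1}}),\qquad \Delta_r(\zz)\sim w^{q^r-1},\qquad \det P_\psi\sim\tpi.
\end{equation}
The last formula is the Legendre relation (see \cite[\S3.1, \S6]{CG22}).

For $\alpha\in\cO$ define $B(\alpha)\in\Mat_r(A)$ by $\alpha\zz=B(\alpha)\zz$, and let $u_\alpha\in\oK[\tau]$ be the corresponding endomorphism of $\psi$. Let $D(\alpha)\in\Mat_r(\oK)$ be the matrix whose $j$-th column gives the coordinates of $\delta_{j-1}u_\alpha$ in the de Rham module. By uniqueness $F_{\delta u_\alpha}(X)=F_\delta(\alpha X)$, and $F_\delta$ is $A$-linear on the lattice. Therefore
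\begin{equation}\label{E:BD}
B(\alpha)P_\psi=P_\psi D(\alpha).
\end{equation}

\begin{theorem}[{\cite[Thm.~1.2.2]{CP12}}]\label{T:CP}
If $\psi$ has rank $r$, is defined over $\oK$, and has an endomorphism ring of rank $s$ over $A$, then $\trdeg_{\oK}\oK(P_\psi)=r^2/s$.
\end{theorem}

We also need the Eisenstein series
\[
\mathcal{E}_j(t):=\sideset{}{'}\sum_{a_1,\dots,a_r\in A}\frac{a_j(t)}{a_1z_1+\dots+a_rz_r},\qquad |t|\leq1,
\]
which go back to Pellarin \cite{Pel12} in rank two.

\begin{theorem}[{\cite[\S3, \S5]{CG22}}]\label{T:CG}
For every $\zz\in\Omega^r$ the functions $\mathcal{E}_j$ continue analytically to $|t|\leq|\theta|$, and
\[
-\big(\mathcal{E}_1(\theta),\dots,\mathcal{E}_r(\theta)\big)=\tpi\big(E_r^{[1]}(\zz),\dots,E_r^{[r]}(\zz)\big)=(1,0,\dots,0)P_{\zz}^{-1}.
\]
\end{theorem}

To read this off from \cite{CG22}, recall from \S3 there that $(\mathcal{E}_1,\dots,\mathcal{E}_r)\mathcal{F}=((t-\theta)^{-1},0,\dots,0)$, where $\mathcal{F}$ is the matrix of Anderson generating functions and their twists. Multiplying the first column of $\mathcal{F}$ by $\theta-t$ and setting $t=\theta$ gives $P_{\zz}$, so the two outer terms agree. The equality $-\mathcal{E}_j(\theta)=\tpi E_r^{[j]}(\zz)$ for $j<r$ is in \cite[\S5]{CG22}. The case $j=r$ then follows from $-\sum_jz_j\mathcal{E}_j(\theta)=1$.

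\subsection{Complex multiplication}
Suppose that $s=r$ and $\Lambda\subset L$, and let $\cO_L$ be the integral closure of $A$ in $L$. Let $\widehat{\Lambda}$ be the closure of $\Lambda$ in the finite adeles of $L$. For a finite idele $x$ we have the lattice $x\Lambda:=L\cap x\widehat{\Lambda}$.

Let $\fn\neq0$ be an ideal of $\cO_L$ with at least two distinct prime factors. By \cite[\S8, Thm.~1]{Dri74}, the generic fiber of the moduli scheme of rank one Drinfeld $\cO_L$-modules with level $\fn$ structure is the spectrum of a finite abelian extension of $L$. Thus these objects over $\CC_\infty$ have models over $\oK$, and $\Aut(\oK/L)$ permutes their isomorphism classes transitively. We include the following standard consequence because $\Lambda$ need not be invertible.

\begin{lemma}\label{L:CM}
The Drinfeld $A$-modules of $\Lambda$ and $x\Lambda$ have models over $\oK$ which are conjugate under $\Aut(\oK/L)$.
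\end{lemma}

\begin{proof}
Choose a fractional $\cO_L$-ideal $I$ and an ideal $\fn$ as above with $I\subset\Lambda\subset\fn^{-1}I$. Multiplication by $x$ is an $\cO_L$-isomorphism $\fn^{-1}I/I\to\fn^{-1}xI/xI$ which maps $\Lambda/I$ onto $x\Lambda/xI$. Choose a level $\fn$ structure on the Drinfeld $\cO_L$-module of $I$ and transport it by $x$ to that of $xI$. Some element of $\Aut(\oK/L)$ carries a model of the first object to a model of the second. It carries the torsion submodule $\Lambda/I$ to $x\Lambda/xI$, and we pass to the quotients.
\end{proof}

\subsection{Power sums}
In the next lemma $0^0=1$.

\begin{lemma}\label{L:power}
Let $V\subset\CC_\infty$ be an $\FF_q$-vector space with $N$ elements. There is $\kappa\neq0$ such that for every $\gamma\in\CC_\infty$,
\[
\sum_{x\in\gamma+V}x^j=\begin{cases}0&\text{if }0\leq j<N-1,\\ \kappa&\text{if }j=N-1.\end{cases}
\]
\end{lemma}

\begin{proof}
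The polynomial $Q(X)=\prod_{x\in V}(X-x)$ is additive and separable, so its derivative is a non-zero constant $\kappa$. The roots of $Q(X)-Q(\gamma)$ form the set $\gamma+V$. Compare the coefficients of $X^{N-1}$ in the Lagrange interpolation formula for $X^j$ at these roots.
\end{proof}

\section{The false Eisenstein series as lattice sums}

In this section we write the vector of false Eisenstein series as a sum over the lattice and estimate it by its shortest terms.

\subsection{The integer $d(\zz)$}
For an additive map $\chi$ from $\Lambda$ to an ultrametric Banach space over $\CC_\infty$, put
\[
S(\Lambda,\chi):=\lim_{\rho\to\infty}\ \sum_{\lambda\in\Lambda,\ 0<|\lambda|\leq\rho}\frac{\chi(\lambda)}{\lambda}.
\]

\begin{lemma}\label{L:sum}
Suppose that $C>0$ and $\|\chi(\lambda)\|\leq C|\lambda|$ for all $\lambda\in\Lambda$. Then the limit exists, and
\[
\Big\|S(\Lambda,\chi)-\sideset{}{'}\sum_{\lambda\in\Lambda_{\min}}\frac{\chi(\lambda)}{\lambda}\Big\|<C.
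\]
\end{lemma}

\begin{proof}
Let $\rho_1<\rho_2<\cdots$ be the absolute values of the non-zero elements of $\Lambda$. For $i\geq2$, the set of $\lambda$ with $|\lambda|=\rho_i$ is a union of cosets of $\Lambda_{\min}$. For such $\lambda$ and for $\lambda_0\in\Lambda_{\min}$ we have
\[
\Big\|\frac{\chi(\lambda+\lambda_0)}{\lambda+\lambda_0}-\frac{\chi(\lambda)}{\lambda}\Big\|=\Big\|\frac{\lambda\chi(\lambda_0)-\lambda_0\chi(\lambda)}{\lambda(\lambda+\lambda_0)}\Big\|\leq C\frac{\rho_1}{\rho_i}.
\]
Since $p$ divides the order of $\Lambda_{\min}$, the sum over each coset has norm at most $C\rho_1/\rho_i$. This is less than $C$ and tends to $0$.
\end{proof}

All norms on $K_\infty\Lambda$ are equivalent. Hence the lemma applies to every $A$-linear map $\Lambda\to\CC_\infty$. It also applies to $\sum a_iz_i\mapsto a_j(t)$, with values in the Banach algebra of analytic functions on $|t|\leq|\theta|$. The limit in that case is the continuation of $\mathcal{E}_j$, and we may evaluate it at $t=\theta$. For $\Lambda=\zz A$, Theorem \ref{T:CG} now gives
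\begin{equation}\label{E:e}
\ee:=\sum_{j=1}^r\tpi E_r^{[j]}(\zz)\otimes z_j=-\lim_{\rho\to\infty}\sum_{0<|\lambda|\leq\rho}\lambda^{-1}\otimes\lambda\quad\text{in }\CC_\infty\otimes_A\Lambda.
\end{equation}
Equivalently, $\chi(\ee)=-S(\Lambda,\chi)$ for each $A$-linear $\chi:\Lambda\to\CC_\infty$. The analogous series with the tensor product over $\FF_q$ is studied by Ferraro \cite{Fer}.

\begin{definition}\label{D:d}
We let $d(\zz)=d(\Lambda)$ be the dimension over $\CC_\infty$ of the $\CC_\infty\otimes_KL$-submodule of $\CC_\infty\otimes_A\Lambda$ generated by $\ee$. By \eqref{E:e} it depends only on the homothety class of $\Lambda$. We let $\Sigma(\Lambda)$ be the set of embeddings $\sigma$ such that $S(\Lambda,\chi)\neq0$ for some $\sigma$-semilinear map $\chi:K\Lambda\to\CC_\infty$.
\end{definition}

If $s=r$ and $\Lambda\subset L$, then $\sigma\in\Sigma(\Lambda)$ simply means that $S(\Lambda,\sigma)\neq0$.

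\begin{lemma}\label{L:d}
\begin{itemize}
\item[(i)] We have $\iota\in\Sigma(\Lambda)$ and $p^e\#\Sigma(\Lambda)\leq d(\Lambda)\leq s$. If $L/K$ is separable, then $d(\Lambda)=\#\Sigma(\Lambda)$.
\item[(ii)] We have $d(\Lambda)=s$ if and only if $\Sigma(\Lambda)$ contains every embedding.
\item[(iii)] If $\FF_{q^k}\subset\cO$, then $d(\Lambda)\leq s/k$.
\item[(iv)] If $\zz$ is algebraic, then $d(\zz)$ is the dimension of the span of the first rows of the matrices $D(\alpha)$, where $\alpha$ runs over an $A$-basis of $\cO$.
\item[(v)] If $s=r$ and $\Lambda\subset L$, then $d(x\Lambda)=d(\Lambda)$ for every finite idele $x$.
\end{itemize}
\end{lemma}

\begin{proof}
For the inclusion $\chi:\Lambda\to\CC_\infty$, every non-empty partial sum of $S(\Lambda,\chi)$ equals $-1$. Hence $\iota\in\Sigma(\Lambda)$. Write $\ee$ in an $L$-basis of $K\Lambda$, with coordinates in $\CC_\infty\otimes_KL$. Then $\sigma\in\Sigma(\Lambda)$ if and only if one of the coordinates is a unit in the local factor at $\sigma$. In that case this factor contributes $p^e$ to $d(\Lambda)$. Otherwise its socle annihilates $\ee$, and it contributes less than $p^e$. This proves (i) and (ii).

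For $c\in\FF_{q^k}^\times$, the substitution $\lambda\mapsto c\lambda$ in \eqref{E:e} gives $(1\otimes c)\ee=c\,\ee$. So the module generated by $\ee$ is spanned by the $(1\otimes\alpha)\ee$ for $\alpha$ in a basis of $L$ over $\FF_{q^k}(\theta)$, which proves (iii).

Regard $\ee$ as a row vector in the basis $z_1,\dots,z_r$. Then $(1\otimes\alpha)\ee=\ee B(\alpha)$. By Theorem \ref{T:CG}, \eqref{E:scale} and \eqref{E:BD},
\begin{equation}\label{E:row}
\ee=w(1,0,\dots,0)P_\psi^{-1},\qquad \ee B(\alpha)=w(1,0,\dots,0)D(\alpha)P_\psi^{-1},
\end{equation}
which gives (iv). Conjugating $\psi$ and its endomorphisms by an element of $\Aut(\oK/K)$ applies that element to the entries of the $D(\alpha)$. Thus (v) follows from (iv) and Lemma \ref{L:CM}.
\end{proof}

\begin{proposition}\label{P:min}
If $\dim_{\FF_q}\Lambda_{\min}=1$, or if $\infty$ is totally ramified in $L$, then $d(\Lambda)=s$.
\end{proposition}

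\begin{proof}
Let $\lambda_1,\dots,\lambda_k$ be a basis of $\Lambda_{\min}$. For $c_i\in L_\infty$ we have $|\sum c_i\lambda_i|=\max|c_i\lambda_i|$. This is trivial if $k=1$. In the totally ramified case it holds because the residue field of $L_\infty$ is $\FF_q$ and all non-zero elements of $\Lambda_{\min}$ have the same absolute value. By the Hahn--Banach theorem over the local field $L_\infty$, the coordinates $c_i$ extend to $L_\infty$-linear forms on $K_\infty\Lambda$ with $|c_i(x)\lambda_i|\leq|x|$.

Given $\sigma$, put $\chi(x)=\sum_i\sigma(c_i(x))\lambda_i$. This map is $\sigma$-semilinear, satisfies $|\chi(x)|\leq|x|$, and is the identity on $\Lambda_{\min}$. Lemma \ref{L:sum} gives $|S(\Lambda,\chi)+1|<1$. Hence $\sigma\in\Sigma(\Lambda)$, and Lemma \ref{L:d}(ii) applies.
\end{proof}

\subsection{The exceptional points}

\begin{proposition}\label{P:one}
A CM point $\zz$ satisfies $d(\zz)=1$ if and only if it is exceptional.
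\end{proposition}

\begin{proof}
If $\zz$ is exceptional, then $\FF_{q^r}\subset\cO$ and we use Lemma \ref{L:d}(iii). Conversely, suppose that $d(\zz)=1$. By Lemma \ref{L:d}(i), $L/K$ is separable and $S(\Lambda,\sigma)=0$ for all $\sigma\neq\iota$. Scale $\Lambda\subset L$ so that its shortest non-zero elements have absolute value $1$.

Let $\FF_{q^f}\subset L_\infty$ be the field of constants of $L_\infty$, which is also its residue field. Reduction maps $\Lambda_{\min}$ isomorphically onto a subspace $V\subset\FF_{q^f}$ of some dimension $\nu\geq1$. For each $0\leq k<f$, exactly $r/f$ embeddings act on $\FF_{q^f}$ by $c\mapsto c^{q^k}$. For these, Lemma \ref{L:sum} gives
\begin{equation}\label{E:red}
\Big|S(\Lambda,\sigma)-\sideset{}{'}\sum_{c\in V}c^{q^k-1}\Big|<1.
\end{equation}
For $k=0$ the finite sum is $-1$, which forces $f=r$. If $\nu<r$, then the finite sum for $k=\nu$ is non-zero by Lemma \ref{L:power}, a contradiction. Hence $V=\FF_{q^r}$ and $L_\infty=\FF_{q^r}((1/\theta))$. The embeddings are the maps $\sigma_k$, for $k$ modulo $r$, which raise the coefficients to the power $q^k$.

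Let $1+\eta$ be the $K_\infty$-linear endomorphism of $L_\infty$ which sends each $c\in\FF_{q^r}$ to its lift in $\Lambda_{\min}$. Write $\eta=\sum_{j=0}^{r-1}\eta_j\sigma_j$ with $\eta_j\in L_\infty$. Then $\eta_j=-\sum_{c\in\FF_{q^r}^\times}c^{-q^j}\eta(c)$, so $|\eta_j|<1$ and $1+\eta$ is an isometry. Put $\Lambda_0=\FF_{q^r}[\theta]$. The submodule $(1+\eta)\Lambda_0$ of $\Lambda$ is a complement in $L_\infty$ to the open unit ball, and $\Lambda$ meets that ball only in $0$. Hence $\Lambda=(1+\eta)\Lambda_0$. Dividing $\Lambda$ by $1+\eta_0$ multiplies each $S(\Lambda,\sigma_k)$ by a non-zero constant, so we may assume that $\eta_0=0$. Set $\epsilon=\max_j|\eta_j|<1$.

Let $1\leq k\leq r-1$ and $0\neq a\in\Lambda_0$. Up to an error of absolute value at most $\epsilon^2$, the term $\sigma_k(a+\eta a)/(a+\eta a)$ equals
\[
\frac{\sigma_k(a)}{a}+\sum_{j=1}^{r-1}\sigma_k(\eta_j)\frac{\sigma_{k+j}(a)}{a}-\sum_{j=1}^{r-1}\eta_j\frac{\sigma_k(a)\sigma_j(a)}{a^2}.
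\]
Under $a\mapsto ca$ with $c\in\FF_{q^r}^\times$, the three kinds of terms are multiplied by $c^{q^k-1}$, $c^{q^{k+j}-1}$ and $c^{q^k+q^j-2}$. Since $0<q^k+q^j-2<q^r-1$, the only trivial character among these is the second one with $j=r-k$. Summing over the non-zero $a$ in a ball, whose number is $-1$ modulo $p$, we obtain
\[
|S(\Lambda,\sigma_k)+\sigma_k(\eta_{r-k})|\leq\epsilon^2.
\]
As all these $S(\Lambda,\sigma_k)$ vanish, $\epsilon\leq\epsilon^2$ and so $\epsilon=0$. Thus $\zz A$ is homothetic to $\Lambda_0$, and $\zz$ is exceptional.
\end{proof}

\begin{remark}
Let $r=2$, let $L/K$ be separable quadratic and let $\sigma\neq\iota$. By \eqref{E:e},
\[
S(\zz A,\sigma)=\tpi\big(z_1-\sigma(z_1)\big)\Big(E_2^{[1]}(\zz)-\frac{1}{\tpi(z_1-\sigma(z_1))}\Big).
\]
The last factor is the value of the nearly holomorphic Eisenstein series of weight two in \cite{CGb}. Proposition \ref{P:one} shows that its only zeros at such CM points are the exceptional ones.
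\end{remark}

\section{Conjugate lattices with a unique shortest period}

Throughout this section $s=r$ and $\Lambda\subset L$, and $\FF_{q^m}$ is the constant field of $L$. Let $\Ad$ be the adele ring of $L$. For a place $v$ we write $\cO_v=k_v[[\varpi_v]]$ for the ring of integers of $L_v$ and $\fm_v$ for its maximal ideal, and we fix an $\FF_q$-embedding of $k_v$ in $\oK$. We regard $L_v$ as an additive subgroup of $\Ad$, and $L_v^\times$ as a subgroup of $\Ad^\times$.

For a compact open $\FF_q$-subspace $U\subset\Ad$ and an idele $y$, consider the finite $\FF_q$-vector space
\[
V(y,U):=\{f\in L:fy\in U\}.
\]
We put $U_\Lambda:=\widehat{\Lambda}\times\cO_\infty$.

\begin{lemma}\label{L:twist}
If $\dim V(y,U_\Lambda)=1$ for some idele $y$, then $d(\Lambda)=r$.
\end{lemma}

\begin{proof}
Let $x$ be the inverse of the finite part of $y$. Then $V(y,U_\Lambda)$ is the intersection of $x\Lambda$ with a ball around $0$. Being one-dimensional, it equals $(x\Lambda)_{\min}$. Now apply Proposition \ref{P:min} and Lemma \ref{L:d}(v).
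\end{proof}

\subsection{Fields without new constants}
Suppose that $m=1$. If an idele $y\in U$ has the least possible valuation at every place, then $V(y,U)=\FF_q$. Such an idele need not exist, since a vector space over $\FF_q$ can be a finite union of proper subspaces. The next proposition gets around this.

\begin{proposition}\label{P:geom}
Suppose that $m=1$ and $q\geq3$. For every compact open $\FF_q$-subspace $U\subset\Ad$ there is an idele $y$ with $\dim V(y,U)=1$.
\end{proposition}

\begin{proof}
For a function $\Phi:\Ad\to\oK$ with compact support, define
\[
\Theta\Phi(y):=\sum_{f\in L^\times}f^{q-1}\Phi(fy),\qquad y\in\Ad^\times.
\]
The sum is finite. The kernel of the linear map $\Theta$ is stable under replacing $\Phi(u)$ by $\Phi(xu)$ for an idele $x$. Write $1_U$ for the characteristic function of $U$. By Lemma \ref{L:power}, $\Theta1_U(y)\neq0$ if and only if $\dim V(y,U)=1$. So we assume that $\Theta1_U=0$ and seek a contradiction.

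Fix a finite set $\mathcal{S}$ of places such that $U$ is the product of a subspace of $\prod_{v\in\mathcal{S}}L_v$ with $\prod_{v\notin\mathcal{S}}\cO_v$. Call a subset $T\subset\mathcal{S}$ \emph{admissible} if the kernel of $\Theta$ contains a non-zero function
\begin{equation}\label{E:Phi}
\Phi(u)=1_W(u)\prod_{v\in T}\Psi_v(u_v)
\end{equation}
with the following two properties. The set $W$ is a compact open $\FF_q$-subspace of the same product form as $U$. Each $\Psi_v$ is $\FF_q^\times$-invariant and is non-zero exactly on the elements of one finite valuation $j_v$. The empty set is admissible. Choose a maximal admissible $T$ and a corresponding $\Phi$.

Let $Y=\{u:\Phi(u)\neq0\}$. It is open and stable under translation by $\prod_{v\notin\mathcal{S}}\cO_v$, so we may replace $W$ by the span of $Y$ without changing $\Phi$. For each place $v$ put
\[
b_v:=\min\{\ord_v(u_v):u\in W\},\qquad c_v:=\min\{c:\fm_v^c\subset W\}.
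\]
Because $Y$ spans $W$, each minimum $b_v$ is attained on $Y$. In particular $b_v=j_v$ for $v\in T$. For $v\notin\mathcal{S}$ we have $b_v=c_v=0$.

\medskip
\textbf{Claim 1:} We have $c_v\leq b_v+1$ for every $v\in\mathcal{S}\setminus T$.

\begin{proof}[Proof of Claim 1]
Suppose not, and write $b,c,\varpi$ for $b_v,c_v,\varpi_v$, so that $c-b-1\geq1$. The subspace $C=\{a\in k_v:a\varpi^{c-1}\in W\}$ of $k_v$ is proper. Let $N=\#C$ and define
\[
\Phi'(u):=\sum_{a\in k_v}a^{N-1}\Phi\big((1+a\varpi^{c-b-1})u\big),
\]
where $1+a\varpi^{c-b-1}\in\cO_v^\times$ and $0^0=1$. Then $\Theta\Phi'=0$.

If $\ord_v(u_v)<b$, every term vanishes. If $\ord_v(u_v)>b$, the argument of $\Phi$ differs from $u$ by an element of $\fm_v^c$. Then $\Phi'(u)=\Phi(u)\sum_aa^{N-1}=0$ by Lemma \ref{L:power}, since $N<\#k_v$.

Finally let $u_v\equiv\beta\varpi^b\pmod{\fm_v^{b+1}}$ with $\beta\in k_v^\times$. The argument of $\Phi$ is congruent to $u+a\beta\varpi^{c-1}$ modulo $\fm_v^c$. Put $W'=W+\fm_v^{c-1}$. If $u\notin W'$, the argument never lies in $W$. If $u\in W'$, it lies in $W$ exactly when $a\beta$ belongs to a certain coset of $C$. By Lemma \ref{L:power}, the sum of the $(N-1)$-st powers over that coset is a constant $\kappa\neq0$ which does not depend on the coset. Thus
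\[
\Phi'(u)=1_{W'}(u)\cdot\kappa\beta^{1-N}\cdot\prod_{v'\in T}\Psi_{v'}(u_{v'}).
\]
Since $q-1$ divides $N-1$, the function $\Phi'$ has the form \eqref{E:Phi} for $T\cup\{v\}$. It is non-zero because $b_v$ is attained on $Y$. This contradicts the maximality of $T$.
\end{proof}

Now choose $y\in Y$ for which $Z:=\{v\in\mathcal{S}:\ord_v(y_v)>b_v\}$ has as few elements as possible. Then $Z\cap T=\emptyset$. We may assume that $y_v=1$ for $v\notin\mathcal{S}$ and, by Claim 1, that $y_v=0$ for $v\in Z$. Put $k_Z=\prod_{v\in Z}k_v$. For $a\in k_Z^\times$, the element
\[
y_a:=y+\sum_{v\in Z}a_v\varpi_v^{b_v+1}
\]
is an idele, and it lies in $Y$ by Claim 1.

\medskip
\textbf{Claim 2:} There is $a\in k_Z^\times$ with $V(y_a,W)=\FF_q$.

\begin{proof}[Proof of Claim 2]
Define $i:k_Z\to\Ad$ by $i(\gamma)=\sum_{v\in Z}\gamma_v\varpi_v^{b_v}$. If $\gamma\neq0$ and $i(\gamma)\in W$, then $y+i(\gamma)\in Y$ contradicts the choice of $y$. Hence there is an $\FF_q$-linear map $\ell:\Ad\to k_Z$ with $\ell(W)=0$ and $\ell\circ i=\mathrm{id}$.

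Let $\mathcal{L}$ be the space of $f\in L$ with at most simple poles at the places of $Z$ and no other poles. By the definition of the $b_v$, we have $\FF_q\subset V(y_a,W)\subset\mathcal{L}$. Let $\res:\mathcal{L}\to k_Z$ send $f$ to its coefficients of $\varpi_v^{-1}$. Since $m=1$, the kernel of $\res$ is $\FF_q$, on which the map $f\mapsto\ell(fy)$ vanishes. So there is an $\FF_q$-linear endomorphism $M$ of $k_Z$ with $\ell(fy)=M\res(f)$ for all $f\in\mathcal{L}$. As $fy_a\equiv fy+i(a\res(f))$ modulo $W$, we get
\[
(M+a)\res(f)=0\qquad\text{for }f\in V(y_a,W).
\]
It suffices to find $a\in k_Z^\times$ for which $M+a$ is invertible.

In a suitable basis of $\overline{\FF}_q\otimes_{\FF_q}k_Z$, independent of $a$, multiplication by $a$ is diagonal with entries $a_v^{q^j}$ for $v\in Z$ and $0\leq j<[k_v:\FF_q]$. So $\det(M+a)$ is a polynomial in the $a_v$ whose degree in $a_v$ is $(\#k_v-1)/(q-1)$, and the product of all the diagonal entries occurs in it with coefficient $1$. Since $q\geq3$, this degree is less than $\#k_v^\times$. The polynomial therefore does not vanish on all of $\prod_{v\in Z}k_v^\times$.
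\end{proof}

For $a$ as in Claim 2 we obtain $\Theta\Phi(y_a)=\sum_{c\in\FF_q^\times}\Phi(cy_a)=-\Phi(y_a)\neq0$. This is the desired contradiction.
\end{proof}

\begin{remark}\label{R:two}
Proposition \ref{P:geom} is false for $q=2$. Take $L=\FF_2(x)$ and let $U$ consist of the integral adeles whose values at $x=0,1,\infty$ add up to $0$. If $V(y,U)$ had dimension one, we could arrange that $y\in U$ and $V(y,U)=\FF_2$. If the values of $y$ are $(1,1,0)$, then $x^jy\in U$, where $j\geq1$ is the order of $y$ at $x=\infty$. The other non-zero triples are symmetric to this one. If all three values vanish, then $x^{-i}(x+1)^{-j}y\in U$, where $i,j$ are the orders of $y$ at $0,1$. In each case $V(y,U)\neq\FF_2$. This is an obstruction to the method, and we know of no counterexample to Theorem \ref{T:3}(i) for $q=2$.
\end{remark}

\subsection{Arbitrary constant fields}

\begin{proposition}\label{P:large}
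Suppose that $q\geq m+r/m$ and that $\FF_{q^m}\lambda_0\cap\Lambda=\FF_q\lambda_0$ for some non-zero $\lambda_0\in\Lambda$. Then $V(y,U_\Lambda)=\FF_q$ for some idele $y$.
\end{proposition}

\begin{proof}
Let $I=\cO_L\Lambda$ and choose a non-constant $b\in A$ with $bI\subset\Lambda$. For $\lambda\in\Lambda$ consider the $\FF_q$-linear map
\[
\FF_{q^m}/\FF_q\to I/\Lambda,\qquad c\mapsto c\lambda.
\]
It depends linearly on $\lambda\in\Lambda/bI$ and is injective for $\lambda=\lambda_0$. So it has a minor $F(\lambda)$ of size $m-1$ with $F(\lambda_0)\neq0$, where $F=1$ if $m=1$. We claim that some $\lambda\in\Lambda$ with $F(\lambda)\neq0$ generates $I\cO_v$ for every $v\mid b$.

Decompose $\Lambda/bI$ into its $\fp$-primary parts for the primes $\fp\mid b$ of $A$. We change the components of $\lambda_0$ one at a time, keeping $F\neq0$. Let $\fp$ have degree $\delta$. With the other components fixed, $F$ is a non-zero polynomial of degree at most $m-1$ in the $\fp$-component. It vanishes on a proportion at most $(m-1)/q$ of the choices.

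Each place of $L$ has degree at least $m$ over $\FF_q$, so at most $r\delta/m$ places $v$ lie above $\fp$. For each of them, the map $\Lambda\to I\cO_v/I\fm_v$ factors through the $\fp$-component, and its image is a non-zero $A/\fp$-vector space. So it vanishes on a proportion at most $q^{-\delta}$ of the choices. Since
\[
\frac{m-1}{q}+\frac{r\delta}{m}q^{-\delta}\leq\frac{m-1+r/m}{q}<1,
\]
a suitable component exists, and the claim follows.

Put $y_v=\lambda$ for $v\mid b$ and $y_\infty=1$, and let $y_v$ generate $I\cO_v$ at the other places. If $fy\in U_\Lambda$, then $f$ has no poles, so $f\in\FF_{q^m}$. For $f\in\FF_{q^m}$, the finite part of $fy$ is congruent to $f\lambda$ modulo $b\widehat{I}\subset\widehat{\Lambda}$. Thus $fy\in U_\Lambda$ if and only if $f\lambda\in\Lambda$, and this means $f\in\FF_q$ because $F(\lambda)\neq0$.
\end{proof}

We can now evaluate $d$ in the cases we need.

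\begin{theorem}\label{T:d}
The four statements of Theorem \ref{T:3} hold with $d(\zz)$ in place of $t(\zz)$.
\end{theorem}

\begin{proof}
Put $\Lambda=\zz A$. Part (i) follows from Proposition \ref{P:geom} and Lemma \ref{L:twist}.

For (ii), an invertible $\cO$-module is locally principal, so $\Lambda=x\cO$ for a finite idele $x$. Hence $d(\Lambda)=d(\cO)$. The shortest non-zero elements of $\cO$ are its non-zero constants, so $\cO_{\min}=\FF_{q^{m_0}}$. If $\sigma$ is the identity on $\FF_{q^{m_0}}$, then $|S(\cO,\sigma)+1|<1$ by Lemma \ref{L:sum}. There are $r/(m_0p^e)$ such embeddings. Lemma \ref{L:d}(i) and (iii) now give $d(\cO)=r/m_0$.

The converse in (iii) follows from Proposition \ref{P:large} and Lemma \ref{L:twist}; note that $m+r/m\leq r+1$. For the direct implication, put $V_\lambda=\{c\in\FF_{q^m}:c\lambda\in\Lambda\}$ for $0\neq\lambda\in\Lambda$. The sets $(V_\lambda\setminus\{0\})\lambda$ partition $\Lambda\setminus\{0\}$, and the absolute value is constant on each. If $\sigma$ acts on $\FF_{q^m}$ by $c\mapsto c^{q^k}$, such a set contributes
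\begin{equation}\label{E:line}
\frac{\sigma(\lambda)}{\lambda}\sideset{}{'}\sum_{c\in V_\lambda}c^{q^k-1}
\end{equation}
to $S(\Lambda,\sigma)$. Suppose that $\dim V_\lambda\geq2$ for every $\lambda$, and choose $\sigma$ with $k=1$. All the terms \eqref{E:line} vanish by Lemma \ref{L:power}. Thus $S(\Lambda,\sigma)=0$, and $d(\Lambda)<r$ by Lemma \ref{L:d}(ii).

For (iv), write $\FF_{q^r}=\FF_q(\xi)$, let $1\leq\nu\leq r$ and take
\[
\zz=(\theta\xi^{r-1},\dots,\theta\xi^{\nu},\xi^{\nu-1},\dots,\xi,1)^\intercal.
\]
Then $L=\FF_{q^r}(\theta)$ and $\Lambda=V+\theta\FF_{q^r}[\theta]$, where $V=\Lambda_{\min}$ is spanned by $1,\xi,\dots,\xi^{\nu-1}$. For $0\leq k<r$, let $\sigma_k$ be the embedding with $\sigma_k(\xi)=\xi^{q^k}$ and put $\gamma_k=\sum'_{c\in V}c^{q^k-1}$. If $\gamma_k\neq0$, then $S(\Lambda,\sigma_k)\neq0$ by Lemma \ref{L:sum}. If $\gamma_k=0$, then $k\neq0$ and all the terms \eqref{E:line} vanish, because each $V_\lambda$ is $\FF_{q^r}$ or a scalar multiple of $V$.

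Now $\gamma_k=Q(\xi^{q^k})$, where $Q(X)=\sum_aa(X)/a(\xi)$ and $a$ runs over the non-zero polynomials in $\FF_q[X]$ of degree less than $\nu$. We have $\deg Q<\nu$ and $Q(\xi)=-1$. By Lemma \ref{L:power}, $Q$ vanishes at $\xi^{q^k}$ for $1\leq k<\nu$, so it has no other zeros. Therefore $d(\zz)=r-\nu+1$.
\end{proof}

For $r\geq3$ and $\nu=r-1$, the last example has $\Aut(\phi^{\zz})=\FF_q^\times$ and $d(\zz)=2$. So invertibility cannot be dropped from Theorem \ref{T:3}(ii).

\section{Algebraic independence of the special values}

In this section $\zz$ is an algebraic point, $\Lambda=\zz A$, and $w$ and $\psi$ are as in \S2.2.

\subsection{The period matrix as a generic point}
We identify $H:=\oK\otimes_A\Lambda$ with the space of row vectors by means of the basis $z_1,\dots,z_r$, and let matrices act on the right. It is a free $R$-module of rank $n$, on which $\alpha\in\cO$ acts by $B(\alpha)$. The centralizer of the $B(\alpha)$ in $\Mat_r(\oK)$ is $\mathcal{C}:=\End_R(H)$, which has dimension $r^2/s$.

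\begin{lemma}\label{L:rational}
Let $\mu$ be a non-zero linear form on $H$ with coefficients in $K$. Then $\mu(\mathfrak{b}H)\neq0$ for every non-zero ideal $\mathfrak{b}$ of $R$.
\end{lemma}

\begin{proof}
The form $\mu$ is part of a basis of the $L$-vector space $\Hom_K(K\Lambda,K)$. Hence it is part of an $R$-basis of $\Hom_{\oK}(H,\oK)$, and its annihilator in $R$ is zero.
\end{proof}

The linear equations $D(\alpha)Y=YB(\alpha)$, for $\alpha\in\cO$, are defined over $\oK$. By \eqref{E:BD} they have the invertible solution $P_\psi^{-1}$ over $\CC_\infty$. So they have an invertible solution $Y_0$ over $\oK$, and
\[
P_\psi^{-1}=Y_0G\qquad\text{with }G\in\CC_\infty\otimes_{\oK}\mathcal{C}.
\]
By Theorem \ref{T:CP}, the coordinates of $G$ in a basis of $\mathcal{C}$ are algebraically independent. We may thus regard $\oK(G)$ as the field of rational functions on $\mathcal{C}$, and speak of its homogeneous elements.

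Let $\yy$ be the first row of $Y_0$, let $\xx$ be the first column of $Y_0^{-1}$, and let $\vv=(0,\dots,0,1)$. The number $w=wz_r$ is the $(r,1)$-entry of $P_\psi$. Hence \eqref{E:scale} and \eqref{E:row} give
\begin{equation}\label{E:generic}
\ee=w\,\yy G,\qquad w=\vv G^{-1}\xx,\qquad \tpi^{-1}\sim\det G.
\end{equation}
The first column of $P_\psi$ is $w\zz$, so the first column of $D(\alpha)$ is $(\alpha,0,\dots,0)^\intercal$. It follows that $B(\alpha)\xx=\alpha\xx$. In other words, the linear form $h\mapsto h\xx$ on $H$ is $\iota$-semilinear. We also have $\yy\xx=1$.

Over each local principal ideal ring $R_\sigma$, one coordinate of $\yy$ divides all the others. So there is an $R$-basis $h_1,\dots,h_n$ of $H$ with $\yy=ah_1$ for some $a\in R$. Since $G$ is an automorphism over $\CC_\infty\otimes_KL$ and $1=\iota(a)\,h_1\xx$, we have
\begin{equation}\label{E:a}
d(\zz)=\dim_{\oK}aR,\qquad R_\iota\subset aR,\qquad h_1\xx\neq0.
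\end{equation}

\subsection{All the false Eisenstein series}

\begin{proof}[Proof of Theorem \ref{T:2}]
The linear map $\mathcal{C}\to H$ given by $g\mapsto\yy g$ has image $aH$, of dimension $n\,d(\zz)$. So a polynomial over $\oK$ vanishes at $\yy G$ if and only if it vanishes on $aH$. By \eqref{E:generic},
\[
\big(E_r^{[1]}(\zz),\dots,E_r^{[r]}(\zz)\big)=\tpi^{-1}w\,\yy G,
\]
and the entries of this vector are homogeneous of degree $r$ in $G$. A polynomial therefore vanishes at this vector if and only if each of its homogeneous parts does. This happens if and only if each of those parts vanishes at $\yy G$. Hence the ideal of relations is the ideal of the linear subspace $aH$.

This gives the transcendence degree. The assertion on linear forms over $K$ is Lemma \ref{L:rational}. The last assertion follows from Lemma \ref{L:d}(i) when $s=1$, and from Proposition \ref{P:min} in the other two cases.
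\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
The $z_j$ lie in $\oK$ and $\sum_{j=1}^rz_jE_r^{[j]}(\zz)=\tpi^{-1}$. So Theorem \ref{T:2} gives $t(\zz)=d(\zz)$, and we apply Theorem \ref{T:d}.
\end{proof}

\subsection{One false Eisenstein series}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $\mu$ be the $j$-th coordinate on $H$, and put $f=\mu(\yy G)$ and $N=\det G$. By Lemma \ref{L:rational}, $f$ is a non-zero linear form in $G$. By \eqref{E:scale} and \eqref{E:generic},
\begin{equation}\label{E:three}
E_r^{[j]}(\zz)\sim wfN,\qquad\Delta_r(\zz)\sim w^{q^r-1},\qquad\tpi\sim N^{-1}.
\end{equation}

\textit{Case 1: $\zz$ is not a CM point.} Then $n\geq2$, and it suffices to show that $N,f,w$ are algebraically independent. The function $N$ is not constant. For invertible $g\in\mathcal{C}$, the substitution $G\mapsto gG$ is an automorphism of $\oK(G)$ over $\oK$. An element with infinitely many images under automorphisms fixing a subfield is transcendental over that subfield.

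First let $g$ multiply $h_1$ by $c\in\oK^\times$ and $h_2$ by $c^{-1}$, and fix the other $h_i$. This fixes $N$ and sends $f$ to $cf$. So $f$ is transcendental over $\oK(N)$.

Next let $g^{-1}$ send $h_2$ to $h_2+ch_1$ with $c\in\oK$, and fix the other $h_i$. This fixes $N$ and $f$. It sends $w$ to $w+c\,\iota(\beta)\,h_1\xx$, where $\beta$ is the $h_2$-coordinate of $\vv G^{-1}$. The vector $\vv$ is part of an $R$-basis of $H$, so some automorphism in $\mathcal{C}$ sends $\vv$ to $h_2$. The rational function $\iota(\beta)$ is therefore non-zero. By \eqref{E:a}, $w$ is transcendental over $\oK(N,f)$.

\textit{Case 2: $\zz$ is a CM point.} Now $\mathcal{C}=R$. The linear forms $X_\sigma:=\sigma(G)$ are linearly independent, and
\[
w\sim X_\iota^{-1},\qquad N=\prod_\sigma X_\sigma^{p^e}.
\]
By Lemma \ref{L:rational}, the linear form $f$ vanishes on an ideal $\mathfrak{b}\subset R$ if and only if $a\mathfrak{b}=0$. Take $\mathfrak{b}=\ker\iota$. Using \eqref{E:a} and Proposition \ref{P:one}, we find that
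\begin{equation}\label{E:equiv}
f\sim X_\iota\iff d(\zz)=1\iff\zz\text{ is exceptional}.
\end{equation}
By scaling $G$, one sees that a non-constant homogeneous function of degree zero and a non-zero homogeneous function of non-zero degree are algebraically independent.

For (i), the function $w^rE_r^{[j]}(\zz)\sim fN/X_\iota^{r+1}$ has degree zero. If it were constant, unique factorization would give $f\sim X_\iota$ and $R=R_\iota$. The first implies $d(\zz)=1$, and the second implies $d(\zz)=r$ by \eqref{E:a}. As $r\geq2$, the function is not constant. It is therefore algebraically independent of $w$, which proves (i).

For (ii), the function $\tpi E_r^{[j]}(\zz)\sim f/X_\iota$ has degree zero and $\tpi$ has degree $-r$. So (ii) follows from \eqref{E:equiv}.

For (iii), we must decide by \eqref{E:three} when $X_\iota,f,N$ are algebraically dependent. They are dependent if $r=2$, since $\oK(G)$ then has transcendence degree two. They are dependent if $L/K$ is purely inseparable, since then $N=X_\iota^r$. By \eqref{E:equiv} they are dependent if $\zz$ is exceptional.

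Conversely, suppose that they are dependent, that $\zz$ is not exceptional, and that there is an embedding $\sigma\neq\iota$. Complete $X_\iota,f$ to a system of linear coordinates on $R$. The polynomial $N$ is algebraic over $\oK(X_\iota,f)$, so it involves only these two coordinates. The same is then true of its linear factors. Hence $\iota$ and $\sigma$ are the only embeddings, and $f$ lies in the span of $X_\iota$ and $X_\sigma$. Thus $f$ vanishes on the nilradical of $R$, which is therefore annihilated by $a$. Since $R_\iota\subset aR$, the ring $R_\iota$ is reduced. So $p^e=1$ and $r=2$.
\end{proof}

\begin{thebibliography}{Gek89b}

\bibitem[Cha12]{Cha12} C.-Y. Chang, \emph{Transcendence of special values of quasi-modular forms}, Forum Math. \textbf{24} (2012), 539--551.

\bibitem[CP12]{CP12} C.-Y. Chang and M. A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, with an appendix by B. Conrad, J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

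\bibitem[CG22]{CG22} Y.-T. Chen and O. Gezmi\c{s}, \emph{On Drinfeld modular forms of higher rank and quasi-periodic functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 2387--2416.

\bibitem[CGa]{CGa} Y.-T. Chen and O. Gezmi\c{s}, \emph{On the partial derivatives of Drinfeld modular forms of arbitrary rank}, arXiv:2206.13997.

\bibitem[CGb]{CGb} Y.-T. Chen and O. Gezmi\c{s}, \emph{Nearly holomorphic Drinfeld modular forms and their special values at CM points}, arXiv:2309.01761.

\bibitem[CGc]{CGc} Y.-T. Chen and O. Gezmi\c{s}, \emph{On special values of meromorphic Drinfeld modular forms of arbitrary rank at CM points}, arXiv:2512.04490.

\bibitem[CGd]{CGd} Y.-T. Chen and O. Gezmi\c{s}, \emph{Transcendence of special CM values of Drinfeld modular forms and their partial derivatives}, preprint.

\bibitem[Dri74]{Dri74} V. G. Drinfeld, \emph{Elliptic modules}, Math. USSR-Sb. \textbf{23} (1974), 561--592.

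\bibitem[Fer]{Fer} G. H. Ferraro, \emph{A duality result about special functions in Drinfeld modules of arbitrary rank}, arXiv:2303.11468.

\bibitem[Gek88]{Gek88} E.-U. Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[Gek89a]{Gek89a} E.-U. Gekeler, \emph{On the de Rham isomorphism for Drinfeld modules}, J. Reine Angew. Math. \textbf{401} (1989), 188--208.

\bibitem[Gek89b]{Gek89b} E.-U. Gekeler, \emph{Quasi-periodic functions and Drinfeld modular forms}, Compositio Math. \textbf{69} (1989), 277--293.

\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, Berlin, 1996.

\bibitem[Pel12]{Pel12} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem[Roh80]{Roh80} D. E. Rohrlich, \emph{The non-vanishing of certain Hecke $L$-functions at the center of the critical strip}, Duke Math. J. \textbf{47} (1980), 223--232.

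\bibitem[Yu90]{Yu90} J. Yu, \emph{On periods and quasi-periods of Drinfeld modules}, Compositio Math. \textbf{74} (1990), 235--245.

\end{thebibliography}

\end{document}
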